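# Violation of the Weak Equivalence Principle Induced by Heavy Fermions in the Brans-Dicke Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loops of heavy fermions, with and without a graviton, are shown to make the Higgs mass depend on the Brans-Dicke scalar. The resulting violation of the weak equivalence principle grows with the fermion mass and cannot cancel among fermions. It persists with the Jordan-frame regularization, in which matter loops alone give no violation. If neutrino masses come from a seesaw with singlets heavier than $10^{11}$ ($10^{12}$) GeV, free-fall data require $\omega\gtrsim10^{10}$ ($10^{18}$) for a long-range force, whether the regulator is fixed in the Jordan or the Einstein frame. The best classical limit is $1.5\times10^{5}$. With the Einstein-frame regulator the bound is $10^{23}$ already for singlets of $10^{9}$ GeV.

---

The status of the Weak Equivalence Principle (WEP) in the quantized Brans-Dicke (BD) theory [1] has long been debated. Fujii [2] found a violation due to the electromagnetic self-energy of the proton, and estimated $\omega\gtrsim10^{8}$ for a long-range scalar force. The effect was later traced to the choice of regulator [3]. With a regulator independent of the scalar field in the Jordan frame, matter loops respect WEP to all orders [4–6].

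Loops of the gravitational fields do not respect it, as Armendariz-Picon and Penco showed [5], but they are suppressed by the Planck mass. Nitti and Piazza remarked that they need not be unobservable [6], yet we know of no bound on $\omega$ derived from them. The best limit that holds for either regulator has therefore been the classical one, $\omega\gtrsim1.5\times10^{5}$, from a pulsar in a triple system [7]. We show that the Planck suppression is overcome if the Higgs field couples to heavy fermions, as it does in the seesaw mechanism.

Our starting point is

$$
\mathcal L=\sqrt{-g}\left[\frac{\phi^2R}{8\omega}-\frac12(\partial\phi)^2-U(\phi)+L_{\rm matter}\right],\qquad G=\frac{\omega}{2\pi\phi^2},
\tag{1}
$$

with $\omega\gg1$ and minimally coupled matter. The function $U$ cancels the vacuum energy, apart from a small remainder that gives the scalar force a range $\lambda$. This adjustment is needed whenever the scalar is to be light, and it involves no matter field.

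The defining property of the theory is that $\phi$ does not appear in $L_{\rm matter}$. In the quantum theory one must say at what scale this holds. We use dimensional regularization with $\overline{\rm MS}$ subtraction. For each constant $\phi$, we require the renormalized Lagrangian to have the form (1), with $\phi$-independent matter parameters, at a scale $\Lambda$ above all particle masses. This scale, measured with $g_{\mu\nu}$, may depend on $\phi$:

$$
n=\frac{d\ln\Lambda}{d\ln\phi},\qquad\text{so that}\qquad
\frac{d}{d\ln\phi}=n\frac{\partial}{\partial\ln\Lambda}-2\frac{\partial}{\partial\ln G}.
\tag{2}
$$

The Jordan-frame prescription of [4–6] is $n=0$. The prescription of [2], a cutoff fixed in Planck units, is $n=1$. We treat all $n\ge0$ together.[^1]

Let $\phi_0$ be the background value of $\phi$. In the Einstein frame, $g_{*\mu\nu}=(\phi/\phi_0)^2g_{\mu\nu}$, the canonical scalar $\sigma$ is given by $\phi=\phi_0e^{\beta\sigma}$, with $\beta^2=4\pi G/(3+2\omega)$. A body of mass $\mathcal M_i(\phi)$ in the original frame has mass $\mathcal M_i\phi_0/\phi$ in the new one. Its coupling to $\sigma$ is thus $\beta q_i\mathcal M_i$, where [9]

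$$
q_i=1-\frac{d\ln\mathcal M_i}{d\ln\phi}.
\tag{3}
$$

For example, the QED mass $m[1+(3\alpha/2\pi)\ln(\Lambda/m)]$ gives $q=1-3n\alpha/2\pi$, which reproduces both [2] and [3].

For matter we take the Standard Model plus heavy gauge-singlet fermions.[^2] Below the heavy masses this is the Standard Model itself, with a term $-\frac12m_H^2H^\dagger H$ in the Higgs potential. We specify its parameters by continuing them up to $\Lambda$ with its own renormalization group. The dimensionless parameters are then independent of $\phi$, and dimensional analysis gives $\mathcal M_i=\Lambda F_i(m_H/\Lambda)$, including all strong-interaction effects. Hence

$$
q_i=1-n+(n+\Delta)f_i,\qquad
f_i=\frac{\partial\ln\mathcal M_i}{\partial\ln m_H},\qquad
\Delta=-\frac{d\ln m_H}{d\ln\phi}.
\tag{4}
$$

It is known that a scalar which shifts $m_H$ violates WEP through the composition dependence of $f_i$ [10]. It is also known that the weak scale can be very sensitive to a modulus [11], and to heavy particles, even through gravity [12,13]. Our task is to find the value of $\Delta$ that the BD theory itself generates.

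In a constant field $H$ the fermions can be written as Majorana fields of masses $m_a(H)$, a Dirac field counting twice. Let $\rho(m)$ be the vacuum energy density of one such field. Then

$$
-\tfrac12m_H^2=\text{const}+\left.\frac{\partial}{\partial(H^\dagger H)}\sum_a\rho(m_a)\right|_{H=0},
\tag{5}
$$

where the constant is the $\phi$-independent parameter in $L_{\rm matter}$. It must nearly cancel the second term, so we count it as being of one-loop order.

The one-loop part of $\rho$ is $\rho_1=-\int_p\ln D_p$, where $D_p=p^2+m^2$ and $\int_p$ is the Euclidean momentum integral in $d=4-2\epsilon$ dimensions. All our results can be expressed through

$$
I=\int_p\frac1{D_p}=-\frac{m^2}{16\pi^2}\,a,\qquad
a=\frac1\epsilon+\ell+O(\epsilon),\qquad
\ell=1+\ln\frac{\Lambda^2}{m^2}.
\tag{6}
$$

In particular $\partial\rho_1/\partial m^2=-I$.

Dependence on $G$ first arises at two loops, from two diagrams: (a) a graviton exchanged across the fermion loop; (b) $\sigma$ exchanged across it. Diagrams in which a massless line closes on a single vertex are scaleless and vanish. Tadpoles are cancelled by $U$. Diagrams that also contain an internal Higgs or gauge line are of higher order.

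In diagram (a) let the fermion momenta be $p$ and $k$, and put $t=(p-k)^2$ and $u_p=m-i\gamma\cdot p$. The de Donder propagator gives

$$
\rho_{(a)}=4\pi G\int_p\!\int_k\frac{\mathcal N}{D_pD_k\,t},\qquad
\mathcal N={\rm tr}\,[\Gamma_{\mu\nu}u_p\Gamma_{\mu\nu}u_k]-\frac{{\rm tr}\,[\Gamma_{\mu\mu}u_p\Gamma_{\nu\nu}u_k]}{d-2},
\tag{7}
$$

where $\Gamma_{\mu\nu}$ is the energy-momentum vertex, and ${\rm tr}\,1=2$ accounts for the Majorana condition.

A term of $\mathcal N$ containing $D_p$ or $D_k$ cancels a massive propagator and leaves a scaleless integral over $p-k$. We may therefore evaluate $\mathcal N$ on the mass shell, with

$$
\Gamma_{\mu\nu}=\tfrac i4\left[\gamma_\mu(p+k)_\nu+\gamma_\nu(p+k)_\mu\right].
$$

This vertex is conserved on shell, so the result does not depend on the graviton gauge.

On shell $(p+k)^2=-(4m^2+t)$, and $\Gamma_{\mu\mu}\to-m$ between $u_p$ and $u_k$. It follows that

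$$
\Gamma_{\mu\nu}\otimes\Gamma_{\mu\nu}\to\tfrac18(4m^2+t)\,\gamma_\mu\otimes\gamma_\mu+\tfrac12m^2\,1\otimes1 .
$$

Using ${\rm tr}[u_pu_k]=4m^2+t$ and ${\rm tr}[\gamma_\mu u_p\gamma_\mu u_k]=4m^2-(d-2)t$, we obtain

$$
\mathcal N=(4m^2+t)\left[\frac{d-3}{d-2}\,m^2-\frac{d-2}{8}\,t\right].
\tag{8}
$$

Three integrals are needed:

$$
\int_p\!\int_k\frac{\{t^{-1},\,1,\,t\}}{D_pD_k}=\left\{-\frac{d-2}{2(d-3)m^2},\;1,\;-2m^2\right\}I^2 .
\tag{9}
$$

The last two are immediate. For the first, call it $J$ and integrate the total derivative $(\partial/\partial k_\mu)[(k-p)_\mu/(D_pD_kt)]$. Since $2k\cdot(k-p)=t+D_k-D_p$, this gives

$$
(d-3)J=I\int_kD_k^{-2}=-\frac{d-2}{2m^2}\,I^2 .
$$

Inserting (8) and (9) in (7), we find

$$
\rho_{(a)}=-\pi G\,\frac{d^2}{d-2}\,m^2I^2 .
\tag{10}
$$

Twice this expression agrees, for every $d$, with the vacuum energy of a Dirac field obtained in general relativity by Gegelia and Meißner [14].

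For diagram (b), replace $4\pi G\mathcal N$ by $\frac12\beta^2m^2(4m^2+t)$. The result is

$$
\rho_{(b)}=-\frac{\beta^2}{2}\,\frac{d-1}{d-3}\,m^2I^2 .
$$

At $d=4$ its ratio to (10) is $3/[4(3+2\omega)]$. It has the same sign, and we neglect it for $\omega\gg1$.

The subdivergence of (10) is removed by the fermion mass counterterm.[^3] The on-shell self-energy is obtained by opening a fermion line in (7):

$$
\delta m^2=-8\pi G\int_k\frac{\mathcal N}{D_k\,t}\bigg|_{p^2=-m^2}=2\pi G\,\frac{d^2}{d-2}\,m^2I .
\tag{11}
$$

Here the one-loop integrals are those of (9) with $I^2$ replaced by $I$, by the same argument. The counterterm for $m^2$ is therefore $Gm^4/(\pi\epsilon)$, and it adds $-Gm^4I/(\pi\epsilon)$ to $\rho$. Because $d^2/(d-2)=8+2\epsilon^2+O(\epsilon^3)$, the sum with (10) is

$$
-\frac{Gm^6}{32\pi^3}\left[\Big(1+\frac{\epsilon^2}{4}\Big)a^2-\frac{2a}{\epsilon}\right]
=-\frac{Gm^6}{32\pi^3}\left[\ell^2+\frac14-\frac1{\epsilon^2}+O(\epsilon)\right].
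$$

The nonlocal pole $\ell/\epsilon$ has cancelled, as it must. After subtracting the remaining poles,

$$
\rho(m)=\frac{m^4}{32\pi^2}\Big(\ell+\frac12\Big)-\frac{Gm^6}{32\pi^3}\Big(\ell^2+\frac14\Big).
\tag{12}
$$

We now apply (2), dropping a correction to the $n$ term of relative order $Gm^2\ell\ll1$. With (4) and (5) this gives

$$
W(m)\equiv\frac{d\rho}{d\ln\phi}=\frac{n\,m^4}{16\pi^2}+\frac{Gm^6}{16\pi^3}\Big(\ell^2+\frac14\Big),\qquad
\Delta=\frac1{m_H^2}\left.\frac{\partial\sum_aW(m_a)}{\partial(H^\dagger H)}\right|_{H=0}.
\tag{13}
$$

Reference [2] left open whether different fields might cancel one another. Fermions cannot do so in $\Delta$, whatever their masses, phases and Yukawa couplings. To see this, note first that

$$
W''(m)=\frac{3nm^2}{4\pi^2}+\frac{Gm^4}{16\pi^3}\Big(30\ell^2-44\ell+\frac{31}{2}\Big)
$$

is nonnegative for $n\ge0$ and $\ell\ge1$. Thus $W$, extended to an even function, is convex for $|m|\le\Lambda$.

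Next, from the fermion mass matrix $\mathbf m(H)$ form the Hermitian matrix

$$
K=\begin{pmatrix}0&\mathbf m\\ \mathbf m^\dagger&0\end{pmatrix}=K_0+K_1,
$$

where $K_1$ is linear in $H$. Its eigenvalues are $\pm m_a$, so $\sum_aW(m_a)=\frac12{\rm Tr}\,W(K)$. The term linear in $H$ vanishes by gauge invariance. In a basis where $K_0$ is diagonal with eigenvalues $x_r$, second-order perturbation theory gives the quadratic term

$$
m_H^2\,\Delta\;H^\dagger H=\frac14\sum_{r,s}|(K_1)_{rs}|^2\,\frac{W'(x_r)-W'(x_s)}{x_r-x_s},
\tag{14}
$$

with the quotient read as $W''(x_r)$ when $x_r=x_s$. By convexity, every term is nonnegative.

Consider now the seesaw mechanism [15]. Singlets $N_k$ of masses $M_k$ couple to $H$ and the lepton doublets with Yukawa couplings $y_{\alpha k}$. Write $|y_k|^2=\sum_\alpha|y_{\alpha k}|^2$. The entries of $K_1$ that connect $x=0$ with $x=\pm M_k$ have squared moduli summing to $4|y_k|^2H^\dagger H$. Entries between light states do not contribute, since $W''(0)=0$. Hence $m_H^2\Delta=\sum_k|y_k|^2W'(M_k)/M_k$, or

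$$
\boxed{\;\Delta=n\Delta_1+\Delta_0,\qquad
\Delta_1=\sum_k\frac{|y_k|^2M_k^2}{4\pi^2m_H^2},\qquad
\Delta_0=\frac{3G}{8\pi^3}\sum_k\frac{|y_k|^2M_k^4}{m_H^2}\,C(M_k)\;}
\tag{15}
$$

where

$$
C(M)=\Big(\ln\frac{\Lambda^2}{M^2}+\frac23\Big)^2+\frac5{36}.
$$

The coefficient $\Delta_1$ agrees with the known one-loop running of the Higgs mass in the seesaw model [12]. It amplifies the effect of [2] and, like that effect, disappears for $n=0$.

The term $\Delta_0$ does not disappear. *It violates WEP even with the Jordan-frame regulator, and its size is set by $GM^4/m_H^2$, which can far exceed unity for $M$ well below the Planck mass.* There is no conflict with the theorems of [4–6], which exclude internal gravitons. Physically, the virtual heavy pairs have a gravitational self-energy that depends on both $G$ and $H$. A change of $\phi$ therefore displaces the minimum of the Higgs potential.

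The measured neutrino masses bound (15) from below. The light mass matrix is $-\frac12v^2\sum_ky_ky_k^{T}/M_k$, with $v=246$ GeV. The sum of the singular values of a matrix is a norm, and each term here has rank one. The triangle inequality and the oscillation data [16] then give

$$
\sum_k\frac{|y_k|^2}{M_k}\ge\frac{2}{v^2}\sum m_\nu,\qquad \sum m_\nu\ge0.058\ {\rm eV}.
\tag{16}
$$

Both $M^3$ and $M^5C(M)$ increase with $M$ for $M\le\Lambda$. The running parameter $m_H$ stays below about 150 GeV up to the Planck scale [17], and we use that value. If all $M_k\ge M$, it follows that[^4]

$$
\Delta_1\ge2.1\times10^{9}\Big(\frac{M}{10^{10}\,{\rm GeV}}\Big)^{3},\qquad
\Delta_0\ge6.9\times10^{-10}\,C(M)\Big(\frac{M}{10^{10}\,{\rm GeV}}\Big)^{5}.
\tag{17}
$$

No assumption about the flavor structure has been made.

We turn to the comparison with experiment, which requires $f_i$. At leading order the quark and electron masses are proportional to $m_H$. The QCD scale varies as $(m_cm_bm_t)^{2/27}\propto m_H^{2/9}$ [18], and the effect of the change in $\alpha$ is negligible. Thus $f_i=\frac29+\frac79Q_i$, where $Q_i$ is the sensitivity of the atomic mass to the $u$, $d$ and electron masses. For mass number $A$ and atomic number $Z$, Damour and Donoghue [19] give

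$$
\begin{aligned}
Q={}&0.093-\frac{0.036}{A^{1/3}}-0.020\frac{(A-2Z)^2}{A^2}-1.4\times10^{-4}\frac{Z(Z-1)}{A^{4/3}}\\
&+0.0017\frac{A-2Z}{A}+5.5\times10^{-4}\frac ZA ,
\end{aligned}
$$

with an estimated uncertainty of 30% in the binding terms. We find $f_{\rm Pt}-f_{\rm Ti}=2.2\times10^{-3}$ and $f_{\rm Pb}-f_{\rm Cu}=1.6\times10^{-3}$. For the sources considered below, $f_S\approx0.28$.

The static potential between two bodies is

$$
V_{ij}=-\frac{G\mathcal M_i\mathcal M_j}{r}\left(1+\frac{q_iq_j}{3+2\omega}\,e^{-r/\lambda}\right).
$$

Put $\chi=n+\Delta$. For $r\ll\lambda$, the fractional difference in acceleration toward a source $S$ is[^5]

$$
\eta_{ij}=\frac{(q_i-q_j)\,q_S}{3+2\omega}=\frac{(f_i-f_j)\,\chi\,(1-n+f_S\chi)}{3+2\omega}.
\tag{18}
$$

Take first $\lambda$ much larger than the radius of the Earth. The MICROSCOPE satellite found $\eta_{\rm Ti,Pt}=(-1.5\pm2.3\pm1.5)\times10^{-15}$ [20], so $|\eta|<7\times10^{-15}$ at two standard deviations. This requires

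$$
\omega\gtrsim1.6\times10^{11}\,\chi\,(1-n+0.28\,\chi),\qquad \chi=n(1+\Delta_1)+\Delta_0 .
\tag{19}
$$

Both factors increase with $n$ once $0.28(1+\Delta_1)>1$, which by (17) holds for $M\gtrsim2\times10^{7}$ GeV. *The bound obtained at $n=0$ is then valid for every $n\ge0$.* With $\Lambda=(8\pi G)^{-1/2}=2.4\times10^{18}$ GeV at $\phi=\phi_0$, we obtain the following lower limits.

| $M$ (GeV) | $\Delta_0$ | $\omega$, any $n\ge0$ | $\omega$, $n=1$ |
|---|---|---|---|
| no heavy fermions | – | – | $4\times10^{10}$ |
| $10^{9}$ | $1\times10^{-11}$ | – | $2\times10^{23}$ |
| $10^{10}$ | $1\times10^{-6}$ | $2\times10^{5}$ | $2\times10^{29}$ |
| $10^{11}$ | $8\times10^{-2}$ | $1\times10^{10}$ | $2\times10^{35}$ |
| $10^{12}$ | $6\times10^{3}$ | $2\times10^{18}$ | $2\times10^{41}$ |
| $10^{14}$ | $3\times10^{13}$ | $4\times10^{37}$ | $2\times10^{53}$ |

The first row is not new in substance. It is what existing analyses of light scalars [10,19,21] give for the prescription of [2] with present data. The other rows rest on (15).

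The pulsar limit is surpassed for all $n\ge0$ once $M$ exceeds about $10^{10}$ GeV. The row $M=10^{11}$ GeV corresponds to a Yukawa coupling of only about 0.014, comparable with that of the $\tau$ lepton. For $n=1$, the mass $M\gtrsim10^{9}$ GeV required by hierarchical thermal leptogenesis [22] improves on the first row by more than twelve orders of magnitude.

For shorter ranges, down to $\lambda\approx1$ m, we use the torsion-balance experiment with a uranium attractor [23]. It found $a_{\rm Cu}-a_{\rm Pb}=(1.0\pm2.8)\times10^{-13}\ {\rm cm/s^2}$ in a field of $9.2\times10^{-5}\ {\rm cm/s^2}$, so $\eta_{\rm Pb,Cu}<5\times10^{-9}$. The coefficient in (19) becomes $1.6\times10^{5}$, and the limits in the table are multiplied by $10^{-6}$.

Without heavy fermions this is weaker than the estimate $\omega\gtrsim10^{6}$ of [2] for such ranges, which sets the finite-range factor of a terrestrial source to unity. With them we find $\omega\gtrsim10^{17}$ for $n=1$ and $M\ge10^{9}$ GeV, and $\omega\gtrsim10^{12}$ for any $n\ge0$ and $M\ge10^{12}$ GeV.

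These numbers carry the nuclear uncertainty quoted above. Higher loops correct (15) at relative order $g^2\ell/16\pi^2$, where $g$ is a gauge or Yukawa coupling. For the Standard Model couplings at these scales this parameter is about 0.1. A different mass-independent subtraction scheme changes the subleading terms of $C$, but not its squared logarithm.

The mass needed to reach a given bound at $n=0$ depends only on the fifth root of such factors. Even lowering $\Lambda$ from the Planck scale to $10M$ raises that mass by less than a factor of 2.3.

The new bounds are conditional on the existence of the heavy fermions, which have not been observed. They also assume minimal coupling of $H$ and the absence of compensating heavy bosons. In particular, they do not apply if supersymmetry protects the Higgs mass.

The effect could be cancelled by adding a suitably adjusted $\phi$-dependent Higgs mass term to (1). That is, however, the direct coupling which the BD theory forbids. Power-law terms from physics at the scale $\Lambda$ are direct couplings of the same kind, and a negative $n$ tuned to $-\Delta_0/(1+\Delta_1)$ is an equally artificial remedy. In the presence of a high-scale seesaw, therefore, the absence of direct couplings no longer makes the theory compatible with WEP, unless $\omega$ is extremely large or the force is short-ranged.

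We close by returning to the model of [2], a pointlike proton with no Higgs field. The renormalized form of (11) is $\delta m^2=-Gm^4\ell/\pi$, so (3) gives

$$
q_p=1-\frac{3n\alpha}{2\pi}-\frac{Gm^2}{\pi}(\ell-n).
$$

For $n=0$ the deviation from unity is about $10^{-37}$. This is a Planck-suppressed violation of the kind predicted in [5], and it is unobservable. The same self-energy becomes observable when it is carried by a heavy fermion and passed on to ordinary matter through the Higgs mass.

[^1]: Different values of $n$ define different quantum theories, each of which can be described in either frame. Field-dependent subtraction scales go back to [8].

[^2]: Heavy thresholds also affect the dimensionless couplings, but these effects lack the factor $M^2/m_H^2$ found in $\Delta$. We neglect them, together with gravitational loops of light particles and the gravitational binding energies of the bodies. Heavy fermions with gauge charges would add unenhanced terms proportional to $n$ to (4). Equations (5)–(14) apply to them unchanged.

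[^3]: Counterterms that vanish on the fermion mass shell cancel the propagator in the one-loop vacuum diagram and give zero. In matrix form the mass counterterm is proportional to $G\,\mathbf m\mathbf m^\dagger\mathbf m$, which is polynomial in $H$.

[^4]: If one singlet is lighter than $M$, remove its rank-one term from the light mass matrix. By the interlacing of singular values, the norm of the remainder is at least the sum of the two smaller neutrino masses, which is at least about 0.0086 eV. Then (17) holds with coefficients seven times smaller.

[^5]: We have omitted $q_S(q_i+q_j)/2$ from the denominator. For $\omega\gg1$ it matters only if $\chi\gg1$, and $\eta$ would then exceed $10^{-3}$. For the same reason $G$ may be identified with the measured Newton constant. At the limit (19), the Earth shifts $\ln(m_H/\Lambda)$ at its surface by only $2\times10^{-21}$. The linear treatment fails only when this shift approaches unity, which the agreement of terrestrial and astronomical spectra excludes.
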